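# The accuracy of the thin-lens model for gravitational waves in an arbitrary potential well

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove error bounds for the thin-lens description of gravitational waves (GWs) in the time domain. The lens is any positive distribution of mass $M$ within a radius $R$, at a large effective distance $d$. No symmetry, smoothness or limit on the density is assumed. We show that the leading wavefront arrives at the minimum of the thin-lens Fermat potential, with an error of at most a constant times $M(R+\sqrt{Md})/d$. Both terms in this bound are necessary. We then show that, over a finite time window, the exact solution of the three-dimensional scalar wave equation equals the diffraction integral up to an error of first order in the angular size of the lens and the Fresnel zone, apart from logarithms. The constants are the same for all lenses, and the bounds hold on the optic axis and on caustics. For a distant observer, the known failure of the Shapiro formula near the axis is therefore due to its straight path, and is not shared by the thin-lens model.

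**Key words:** gravitational waves – gravitational lensing – wave effects – methods: analytical

## 1 Introduction

Since the first detection of GWs (Abbott et al. 2016), their propagation past intervening masses has become an observational question. Their wavelength can be comparable to the Schwarzschild radius of a lens, so diffraction and interference affect the recorded signal.

These effects are usually computed with the thin-lens model. The mass is projected onto a plane, and the signal is a diffraction integral over that plane (Schneider, Ehlers & Falco 1992; Ulmer & Goodman 1995; Nakamura & Deguchi 1999). In this model, no signal arrives before the minimum of the Fermat potential (Suyama 2020).

He (2021) tested the thin-lens picture by simulating a wave passing through a uniform ball. The simulated wavefront followed the null geodesics. It agreed with the Shapiro formula far from the optic axis, but ran ahead of it near the axis. That work also questioned whether the Kirchhoff integral accounts for the incident wave. Later simulations have treated black holes (He & Wu 2022; He 2026) and dark matter haloes (Shanmugaraj et al. 2026).

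Other tests use different methods. Suyama, Takahashi & Michikoshi (2005) solved three spherical models numerically, and found a small error when the lens is much thinner than its distance. Frittelli & Kling (2011) made ray-tracing comparisons for truncated haloes. The point mass is exactly solvable through the Coulomb Green's function (Hostler & Pratt 1963), and this solution has recently been applied to lensing at finite distances (Carrillo González, Heavens & Whiteway 2026; Adlberger & Kramer 2026; Braga & Jimenez 2026; Garoffolo & Tasinato 2026). Corrections for other lenses have been obtained from Born expansions (Carrillo González et al. 2026) and from expansions around the images (Bruyère, Cusin & Pitrou 2026).

These results are numerical, perturbative, or tied to a particular profile. To our knowledge, none bounds the error for a general strong lens. Such a bound faces three obstacles: the potential has a long range, the density can be singular, and ray expansions fail on caustics.

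This work gives such bounds for the leading wavefront (Theorem 1) and the waveform (Theorem 2). For the wavefront, we show that positivity of the mass prevents large deflections of the first-arriving ray. For the waveform, we launch trial waves from both the source and the observer, and control their errors by causality and energy conservation.

Several ingredients are classical. The trial phase is the straight-line eikonal of Molière and Glauber. The pairing of two trial waves is modelled on the Kirchhoff–Sobolev formula and on the variational principles of scattering theory. Lemma 2 rests on Jensen's formula from potential theory.

We use units with $c=G=1$. We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\le CY$ with an absolute constant $C$.

The paper is organized as follows. Section 2 formulates the problem, and Section 3 develops the method. Section 4 proves the two theorems. Section 5 tests them on examples, and Section 6 concludes. Three integral estimates are proved in Appendix A.

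## 2 Formulation of the wave equation

### 2.1 Basic equations

The lens is a positive measure $\mu$ of total mass $M$, supported in $|y|\le R$. It may contain point masses. As in Peters (1974) and He (2021), the GW amplitude obeys

$$
Ph\equiv n^2\partial_t^2h-\nabla^2h=Q(t)\,\delta(x-x_s),\qquad n^2=1+4U,\qquad U(x)=\int\frac{d\mu(y)}{|x-y|}. \tag{1}
$$

The source waveform $Q$ is smooth and vanishes for $t\le0$.

We write $x=(x_\perp,z)$. The source is at $x_s=(0,-D_s)$ and the observer is at $x_o=(0,D_o)$. The lens need not be centred on this axis, so $R$ includes any offset. Define

$$
r_{s,o}=|x-x_{s,o}|,\qquad D=D_s+D_o,\qquad d=\frac{D_sD_o}{D},\qquad \Lambda=\ln(e+D/M).
$$

Then $d\le\min(D_s,D_o)\le2d$ and $\sqrt{D_sD_o}\ge 2d$. By Fermat's principle, the leading wavefront reaches the observer at

$$
T=\inf_\gamma\int_\gamma n\,ds, \tag{2}
$$

where $\gamma$ runs over all paths from $x_s$ to $x_o$.

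### 2.2 Weak formulation and energy conservation

Hardy's inequality gives $\|UF\|_{L^2}\le2M\|\nabla F\|_{L^2}$. Hence $-n^{-2}\nabla^2$ is self-adjoint in $L^2(n^2d^3x)$, with form domain $H^1$.

Let $f\in C^\infty(\mathbb R;L^2)$ vanish for $t\le0$. Duhamel's formula gives a unique retarded solution of $Pw=f$ in $C^\infty(\mathbb R;H^1)$. The equation and Hardy's inequality then put $w$ in $C^\infty(\mathbb R;H^2)$, so its point values are defined. By $h$ we mean the retarded solution of (1) that differs from $Q(t-r_s)/4\pi r_s$ by a field of finite energy.

Let $\mathcal B(t')$ be a ball whose radius shrinks at unit speed, and put $\mathcal H=\int_{\mathcal B}(n^2\dot w^2+|\nabla w|^2)$. Since $n\ge1$,

$$
\frac{d\mathcal H}{dt'}=2\int_{\mathcal B}f\dot w-\oint_{\partial\mathcal B}\left(n^2\dot w^2+|\nabla w|^2-2\dot w\,\partial_\nu w\right)\le2\|f\|_{L^2(\mathcal B)}\sqrt{\mathcal H}.
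$$

Therefore

$$
\|\dot w(t')\|_{L^2(\mathcal B(t'))}\le\int_0^{t'}\|f(t'')\|_{L^2(\mathcal B(t''))}\,dt''. \tag{3}
$$

In particular, signals travel with speed at most one.

### 2.3 The thin-lens model

For a point $b$ in the plane $z=0$, the Fermat potential is

$$
\phi(b)=D+\frac{|b|^2}{2d}+2\int\ln\frac{4D_sD_o}{|b-y_\perp|^2}\,d\mu(y). \tag{4}
$$

We keep the additive constant so that absolute arrival times can be compared. The thin-lens waveform is

$$
h_{\rm thin}(t)=\frac1{4\pi D}\,\frac1{2\pi d}\int Q'\big(t-\phi(b)\big)\,d^2b. \tag{5}
$$

This is the time-domain form of the amplification factor $(\omega/2\pi id)\int e^{i\omega(\phi-D)}d^2b$.

## 3 The smoothing method

Throughout this section, $a$ and $\ell$ are lengths satisfying

$$
a\ge R+\sqrt{Md},\qquad \epsilon\equiv a/d,\qquad \epsilon\Lambda\le c_0,\qquad M\le\ell\le a, \tag{6}
$$

where $c_0$ is a small absolute constant.

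### 3.1 Smoothing the lens

Fix a smooth, radial probability density supported in the unit ball, and let $\eta_\ell$ be its rescaling to radius $\ell$. Let $U_\ell$ and $\phi_\ell$ be the potential and Fermat potential of $\mu_\ell=\eta_\ell*\mu$. By Newton's theorem, the kernel $k_\ell=\eta_\ell*|x|^{-1}$ satisfies

$$
\begin{gathered}
0\le\frac1{|x|}-k_\ell\le\frac{\mathbf 1_{|x|<\ell}}{|x|},\qquad k_\ell\lesssim\frac1{\ell+|x|},\\
|e\cdot\nabla k_\ell|\lesssim\frac{|e\cdot x|}{(\ell+|x|)^3},\qquad|\nabla^2k_\ell|\lesssim\frac{\mathbf 1_{|x|<\ell}}{\ell^3}
\end{gathered}\tag{7}
$$

for every vector $e$. In particular, $U_\ell\le U$.

In the plane, $\ln|b|$ is subharmonic, and it is harmonic away from the origin. Smoothing therefore raises it, and only within distance $\ell$ of the origin. Also, averaging $\phi$ with the projection of $\eta_\ell$ gives $\phi_\ell$ plus a constant in $[0,\ell^2/2d]$. It follows that

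$$
\phi_\ell\le\phi,\qquad\int(\phi-\phi_\ell)\,d^2b\lesssim M\ell^2,\qquad 0\le\min\phi-\min\phi_\ell\le\frac{\ell^2}{2d}. \tag{8}
$$

For $|b|\le3d$, the logarithmic term in $\phi_\ell$ is non-negative. For $|b|>3d$, it is at least $-4M\ln(|b|/2d)\ge-|b|^2/6d$. Thus

$$
\phi(b)\ge\phi_\ell(b)\ge D+|b|^2/3d. \tag{9}
$$

### 3.2 The delay along a nearly axial path

Define

$$
p_y=\ell+|b-y_\perp|,\qquad J(b)=\int\frac{d\mu(y)}{p_y}\le\frac M\ell .
$$

**Lemma 1.** *Let $\gamma(z)=(\gamma_\perp(z),z)$ join $x_s$ to $x_o$, with $\gamma_\perp(0)=b$ and $|\gamma_\perp'|\le\theta$. Suppose that $\theta\le1/4$ and $\theta R\le\ell/4$. Then, for $|y|\le R$,*

$$
\ell+|\gamma(z)-y|\ge\tfrac12\,(p_y+|z-y_z|). \tag{10}
$$

*Moreover,*

$$
2\int_\gamma U_\ell\,ds=\phi_\ell(b)-D-\frac{|b|^2}{2d}+O\big(M\epsilon+\theta M+\theta RJ+\theta^2M\Lambda\big). \tag{11}
$$

*Proof.* Put $s=|z-y_z|$. Any point $x$ between $(b,z)$ and $\gamma(z)$ has

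$$
|x_\perp-b|\le\theta(R+s)\le(\ell+s)/4 .
$$

Hence $\ell+|x-y|\ge(p_y+s)/2$, which includes (10). Also $|x_\perp-y_\perp|\le p_y+\theta s$.

By (7), moving the path to the straight line $x_\perp=b$ changes $\int k_\ell\,dz$ by at most a constant times

$$
\int_0^D\frac{\theta(R+s)(p_y+\theta s)}{(p_y+s)^3}\,ds\lesssim\frac{\theta R}{p_y}+\theta+\theta^2\Lambda .
$$

Replacing arc length by $dz$ costs a further $O(\theta^2\Lambda)$ per unit mass.

On the straight line, with $\beta=|b-y_\perp|$,

$$
\int_{-D_s}^{D_o}U_\ell(b,z)\,dz=\int\left[\operatorname{arsinh}\frac{D_s+y_z}{\beta}+\operatorname{arsinh}\frac{D_o-y_z}{\beta}\right]d\mu_\ell(y).
$$

Here $|y|\le2a$ and $|b|\le2\theta d$. The bracket is therefore $\ln(4D_sD_o/\beta^2)+O(\epsilon+\theta^2)$, which gives (11). ∎

The broken line from $x_s$ through $(b,0)$ to $x_o$ has slope at most $|b|/d$ and length

$$
r_s+r_o=D+|b|^2/2d+O(|b|^4/d^3). \tag{12}
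$$

We denote the integral of $1+2U_\ell$ along it by $\Phi(b)$. Equations (11) and (12) compare $\Phi$ with $\phi_\ell$.

### 3.3 The mass near an early path

The next lemma says that a path which arrives early cannot pass close to much mass.

**Lemma 2.** *Let $E(b)=\phi_\ell(b)-\min\phi_\ell$. Then*

$$
J(b)\le\frac{E(b)}{4\ell}+2\sqrt{M/d}. \tag{13}
$$

*Proof.* The mean of $\phi_\ell$ on the circle of radius $s$ about $b$ is

$$
\phi_\ell(b)+\frac{s^2}{2d}-4\int\ln_+\frac{s}{|b-y_\perp|}\,d\mu_\ell(y),
$$

and this is at least $\min\phi_\ell$.

Let $F(u)=\mu\{y:p_y\le u\}$. After smoothing, this mass lies within projected distance $u$ of $b$. Taking $s=eu$ gives $4F(u)\le E+e^2u^2/2d$. Since also $F\le M$, we have $F(u)\le E/4+\min(M,u^2/d)$. Inserting this into $J=\int_\ell^\infty F(u)u^{-2}du$ proves (13). ∎

### 3.4 Trial waves

Let $\tau_s(x)=2\int_{[x_s,x]}U_\ell\,ds$ be the Shapiro delay along the straight segment from the source, and put $S_s=r_s+\tau_s$. Direct differentiation gives, for any waveform $g$,

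$$
P\,\frac{g(t-S_s)}{4\pi r_s}=g(t)\,\delta(x-x_s)+\frac{A_s\,g''(t-S_s)+B_s\,g'(t-S_s)}{4\pi r_s}, \tag{14}
$$

where $A_s=n^2-|\nabla S_s|^2$ and $B_s=\nabla^2S_s-2r_s^{-1}\partial_{r_s}S_s$.

We have $\partial_{r_s}\tau_s=2U_\ell$, and $\tau_s=r_sV$ with $V=2\int_0^1U_\ell(x_s+\lambda(x-x_s))\,d\lambda$. Hence

$$
A_s=4(U-U_\ell)-|\nabla\tau_s|^2,\qquad B_s=r_s\nabla^2V=\frac2{r_s^2}\int_0^{r_s}s^2\,(\nabla^2U_\ell)(x_s+se)\,ds, \tag{15}
$$

where $e$ is the direction of $x-x_s$. The trial wave is defined everywhere, because straight rays form no caustics.

**Lemma 3.** *Put $\rho_y(x)=\ell+\operatorname{dist}(y,[x_s,x])$ and $\kappa=\min(1,D_s/r_s)$. Then*

$$
|\nabla\tau_s|\lesssim\kappa\int\frac{d\mu}{\rho_y},\qquad|B_s|\lesssim\kappa^2\int\frac{d\mu}{\rho_y^2}. \tag{16}
$$

*Consequently, for any $\sigma\ge M$,*

$$
|A_s|+\sigma|B_s|\lesssim m_s\equiv(U-U_\ell)+\sigma\kappa^2\int\frac{d\mu}{\rho_y^2}. \tag{17}
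$$

*Proof.* By linearity, it suffices to prove (16) for a unit mass at $y$. Note that $\rho_y\le2D_s$, so $1/r_s\lesssim\kappa/\rho_y$ when $r_s>4D_s$.

The radial derivative of $\tau_s$ is $2k_\ell(x-y)\lesssim\kappa/\rho_y$. The tangential gradient is

$$
\frac2{r_s}\int_0^{r_s}s\,\nabla_{\rm tan}k_\ell(x_s+se-y)\,ds .
$$

For $s\le4D_s$ we have $s/r_s\le4\kappa$, and the integral of $(\ell+|x_s+se-y|)^{-2}$ along the segment is $O(1/\rho_y)$. For $s>4D_s$, (7) gives $|\nabla_{\rm tan}k_\ell|\lesssim D_s/s^3$, which contributes $O(1/r_s)$. This proves the first bound.

The coefficient $B_s$ vanishes unless $\rho_y\le2\ell$. Its integrand is supported on an interval of length at most $2\ell$, on which $s/r_s\le2\kappa$. Hence $|B_s|\lesssim\kappa^2/\ell^2\lesssim\kappa^2/\rho_y^2$.

Finally, (17) follows from $(\int d\mu/\rho_y)^2\le M\int d\mu/\rho_y^2$. ∎

We define $\tau_o,S_o,A_o,B_o,m_o$ in the same way from the observer. On the lens plane, $S_s+S_o=\Phi$.

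## 4 Gravitational waves in a potential well

### 4.1 The leading wavefront

**Theorem 1.** *There are absolute constants $c_0,C>0$ with the following property. Let $\epsilon=(R+\sqrt{Md})/d$, and suppose that $\epsilon\Lambda\le c_0$. Then, for every lens,*

$$
\big|\,T-\min_b\phi(b)\,\big|\le CM\epsilon. \tag{18}
$$

*Proof.* Take $a=R+\sqrt{Md}$ and $\ell^2=KMa$. We choose the absolute constant $K\ge1$ large, and then $c_0$ small. Since $M/a\le\sqrt{M/d}\le\epsilon$, condition (6) holds, and

$$
\frac M\ell\le\sqrt{\frac\epsilon K},\qquad\frac{MR}{\ell^2}\le\frac1K,\qquad\frac{\ell^2}d=KM\epsilon .
$$

By (8), it suffices to compare $T$ with $\min\phi_\ell$.

*Lower bound.* The implied constants in this part do not depend on $K$. Put $n_\ell=\sqrt{1+4U_\ell}$, so that $1\le n_\ell\le2$ and $n_\ell\le n$. Let $\gamma$ be a minimizing ray from $x_s$ to $x_o$ for the smooth index $n_\ell$. Then $T\ge\int_\gamma n_\ell\,ds$.

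By minimality, $\gamma$ has length at most $4s$ inside any ball of radius $s$. Summing over dyadic shells gives $\int_\gamma(\ell+|x-y|)^{-2}ds\lesssim1/\ell$. The curvature of $\gamma$ is at most $2|\nabla U_\ell|$, so its total turning angle is $O(M/\ell)$.

The chord of $\gamma$ lies along the axis. Hence $\gamma$ is a graph over $z$, with maximal slope $\theta\lesssim M/\ell$. For large $K$, Lemma 1 applies.

Let $b$ be the point where $\gamma$ crosses $z=0$. Using (10) in the same curvature integral improves the slope bound to $\theta\lesssim J(b)$. Thus $|b|\lesssim Jd$. Equation (10) and the Cauchy–Schwarz inequality also give $\int_\gamma U_\ell^2\,ds\lesssim MJ$.

Now $n_\ell\ge1+2U_\ell-2U_\ell^2$, and $\gamma$ is no shorter than the broken line through $b$. Equations (11) and (12) yield

$$
T\ge\min\phi_\ell+E(b)-C\left(M\epsilon+MJ+RJ^2+M\Lambda J^2+dJ^4\right). \tag{19}
$$

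Lemma 2 and $J\le M/\ell$ imply

$$
J^k\lesssim(M/\ell)^{k-1}E/\ell+(M/d)^{k/2},\qquad k=1,2,4 .
$$

When this is inserted into the bracket of (19), the terms without $E$ are $O(M\epsilon)$. The coefficient of $E$ is at most a constant times

$$
\frac M\ell+\frac{MR}{\ell^2}+\frac{M^2\Lambda}{\ell^2}+\frac{M^3d}{\ell^4}\le\sqrt{\frac\epsilon K}+\frac1K+\frac{\epsilon\Lambda}K+\frac1{K^2}.
$$

For large $K$, these terms are absorbed by the positive term $E(b)$. Hence $T\ge\min\phi_\ell-CM\epsilon$. We now fix $K$.

*Upper bound.* Let $b$ minimize $\phi_\ell$. Lemma 2 gives $J(b)\le2\sqrt{M/d}$, and $\nabla\phi_\ell(b)=0$ gives $|b|/d\lesssim J(b)$. The broken line $\gamma$ through $b$ therefore has slope $\theta\lesssim\sqrt{M/d}$, with $\theta R\lesssim\sqrt\epsilon\,\ell$. Lemma 1 and (12) give

$$
\Phi(b)\le\min\phi_\ell+CM\epsilon .
$$

To return to the unsmoothed lens, we average over the paths $\gamma(z)+\chi(z)Z$. Here $Z$ is a random vector with density $\eta_\ell$. The function $\chi$ equals one on $[-D_s/2,D_o/2]$ and falls linearly to zero at both ends.

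The mean of $U(\gamma+\chi Z)$ is $U_\ell(\gamma)$. This holds by definition where $\chi=1$, and by harmonicity elsewhere. Since $Z$ has mean zero, the mean length grows by at most $\frac12\ell^2\int\chi'^2dz=\ell^2/d$. The change of arc length in the potential term costs at most $2\ell\int|\chi'|U_\ell\,dz\lesssim M\ell/d$.

As $n\le1+2U$, we obtain $T\le\Phi(b)+CM\epsilon$. ∎

### 4.2 The waveform

We observe the signal up to a time $\sigma$ after its flat-space arrival at $t=D$. Define

$$
q_j=\sup_{0\le t\le\sigma}|Q^{(j)}(t)|,
$$

so that $q_j\le\sigma q_{j+1}$.

**Theorem 2.** *There are absolute constants $c_0,C>0$ with the following property. Let $\sigma\ge M$ and $\epsilon=(R+\sqrt{\sigma d})/d$, and suppose that $\epsilon\Lambda\le c_0$. Then, for every lens and every $t\le D+\sigma$,*

$$
4\pi D\,\big|h(x_o,t)-h_{\rm thin}(t)\big|\le C\left[\epsilon\Lambda\left(\sigma Mq_2+\sigma^2M^2q_4\right)+\frac{\sigma^3q_2}d\right]. \tag{20}
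$$

The factor $4\pi D$ normalizes the unlensed signal to $Q$. The last term is of second order, because $\sigma/d\le\epsilon^2$.

*Proof.* Delaying $Q$ does not increase any $q_j$, so we may assume $t=D+\sigma$. Take

$$
a=R+\sqrt{\sigma d},\qquad\ell=\sqrt{\sigma a}.
$$

Then $M\le\sigma\le\ell\le a$, and (6) holds.

*Step 1: an exact identity.* Consider the trial waves

$$
u=\frac{Q(t-S_s)}{4\pi r_s},\qquad v=\frac{\delta(t-S_o)}{4\pi r_o}.
$$

Let $e_s$ and $e_o$ be their residuals, given by the last term of (14). Then $h=u-w$, where $w$ is the retarded solution of $Pw=e_s$. Section 2.2 applies to $w$, and shows that $w(x,t')=0$ for $r_s>t'$.

Write $*$ for convolution in time, and put $\langle F,G\rangle=\int(F*G)(x,t)\,d^3x$. A subscript $\pm$ restricts the integral to $\pm z>0$. Time derivatives move freely across $*$. All the integrands below vanish outside the spheroid

$$
\mathcal C=\{x:\ r_s+r_o\le D+\sigma\}.
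$$

Green's formula in all of space, and then in $z>0$, gives

$$
\langle v,e_s\rangle=w(x_o,t)+\langle e_o,w\rangle,
$$

$$
\langle v,e_s\rangle_+-u(x_o,t)-\langle e_o,u\rangle_+=-h_{\rm K},\qquad h_{\rm K}\equiv\int_{z=0}(u*\partial_zv-v*\partial_zu)\,d^2b .
$$

Combining them, we obtain

$$
h(x_o,t)=h_{\rm K}-\langle v,e_s\rangle_--\langle e_o,u\rangle_++\langle e_o,w\rangle. \tag{21}
$$

In the two linear terms, each residual appears only between its own starting point and the lens plane.

*Step 2: the linear terms.* Explicitly,

$$
\langle v,e_s\rangle_-=\int_{z<0}\frac{A_sQ''(t-S_s-S_o)+B_sQ'(t-S_s-S_o)}{16\pi^2r_sr_o}\,d^3x .
$$

The argument of $Q$ is at most $\sigma$, so the numerator is $O(q_2m_s)$ by (17). Appendix A shows that

$$
\int_{\mathcal C\cap\{z<0\}}\frac{m_s}{r_sr_o}\,d^3x\lesssim\frac{M\sigma a\Lambda}{D_sD_o}. \tag{22}
$$

Thus $D|\langle v,e_s\rangle_-|\lesssim\epsilon\Lambda\sigma Mq_2$. The same bound holds for $\langle e_o,u\rangle_+$ by symmetry.

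*Step 3: the quadratic term.* Integrating by parts in time gives

$$
\langle e_o,w\rangle=\int d^3x\int_0^{t-S_o}dt'\;\frac{A_o+(t-t'-S_o)B_o}{4\pi r_o}\;\partial_t^3w(x,t').
$$

At time $t'$, the integrand is supported in

$$
\Sigma(t')=\{x:\ r_s\le t',\ r_o\le t-t'\}.
$$

On this set, $t'-S_s\le\sigma$ and $t-t'-S_o\le\sigma$. By (17), the fraction above is $O(m_o/r_o)$, and $|\partial_t^2e_s|\lesssim q_4m_s/r_s$. Define

$$
N_s(t')=\|m_s/r_s\|_{L^2(\Sigma(t'))},\qquad N_o(t')=\|m_o/r_o\|_{L^2(\Sigma(t'))}.
$$

Apply (3) to $\partial_t^2w$ on the balls $r_o\le t-t'$, and use the Cauchy–Schwarz inequality in $x$. This gives $|\langle e_o,w\rangle|\lesssim q_4\mathcal I$, where

$$
\mathcal I\equiv\iint_{0<t''<t'<t}N_s(t'')N_o(t')\,dt''dt'\lesssim\frac{M^2\sigma^2a\Lambda}{D_sD_o}. \tag{23}
$$

The last estimate is proved in Appendix A. The ordering $t''<t'$ is what makes it hold. Each trial wave becomes inaccurate far beyond the lens, but causality prevents these two large errors from meeting. We conclude that $D|\langle e_o,w\rangle|\lesssim\epsilon\Lambda\sigma^2M^2q_4$.

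*Step 4: the surface term.* Differentiating $u$ and $v$ gives

$$
h_{\rm K}=\int\frac{(\partial_zS_s-\partial_zS_o)\,Q'(t-\Phi)+(D_s/r_s^2+D_o/r_o^2)\,Q(t-\Phi)}{16\pi^2r_sr_o}\,d^2b .
$$

The section of $\mathcal C$ by the lens plane lies in the disc $\mathcal D=\{|b|^2\le3\sigma d\}$. By (9), the integrand of (5) is also supported in $\mathcal D$. On this disc,

$$
\frac D{r_sr_o}=\frac{1+O(\sigma/d)}d,\qquad\partial_zS_s-\partial_zS_o=2+O\big(\sigma/d+|\nabla\tau_s|+|\nabla\tau_o|\big).
$$

Appendix A shows that

$$
\int_{\mathcal D}\big(|\nabla\tau_s|+|\nabla\tau_o|\big)\,d^2b\lesssim Ma\Lambda. \tag{24}
$$

Using $q_1\le\sigma q_2$ and $q_0\le\sigma^2q_2$, we find

$$
4\pi D\,h_{\rm K}=\frac1{2\pi d}\int_{\mathcal D}Q'(t-\Phi)\,d^2b+O\big(\epsilon\Lambda\sigma Mq_2+\sigma^3q_2/d\big).
$$

It remains to replace $\Phi$ by $\phi$. Broken lines through $\mathcal D$ have slope at most $\theta=\sqrt{3\sigma/d}$, and $\theta R\le\sqrt{3\epsilon}\,\ell$. Lemma 1 and (12) therefore give

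$$
|\Phi-\phi_\ell|\lesssim\sigma^2/d+M\epsilon+\theta RJ .
$$

The integral of $1/|b-y_\perp|$ over a disc is largest when $y_\perp$ is its centre, so $\int_{\mathcal D}J\,d^2b\lesssim M\sqrt{\sigma d}$. Together with (8), this yields

$$
\int_{\mathcal D}|\Phi-\phi|\,d^2b\lesssim\sigma^3+M\sigma a .
$$

The replacement thus costs $O(\sigma^3q_2/d+\epsilon\sigma Mq_2)$. Inserting Steps 2–4 into (21) proves (20). ∎

Theorem 2 is stable under higher-order corrections to the index. Suppose that $n^2=1+4U+W\ge1$, with $|W|\le C_1\min(U,U^2)$. The only change in (15) is an extra term $W$ in $A_s$ and $A_o$. Since

$$
\min(U,U^2)\le4U_\ell^2+2(U-U_\ell),\qquad 2U_\ell\le|\nabla\tau_{s,o}|,
$$

the bound (17) survives. Hence (20) holds with $C$ depending on $C_1$.

## 5 Tests on analytical examples

### 5.1 A point mass and a uniform ball

For a point mass on the axis, Lambert's theorem gives the exact arrival time (see Adlberger & Kramer 2026, section 2.2.1):

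$$
T=\int_0^D\sqrt{1+4M/r}\,dr=D+2M+2M\ln(D/M)+O(M^2/D).
$$

The minimum of (4) lies at $|b|=2\sqrt{Md}$ and equals $D+2M+2M\ln(D/M)$. This agrees with Theorem 1.

Now take the uniform ball of radius $R=2M$ used by He (2021), centred on the axis. Outside its projection, $\phi$ equals the point-mass expression. Inside, $\phi$ decreases with $|b|$ when $d>M$. The minimum is therefore unchanged.

The straight-line Shapiro time through the centre is

$$
T_{\rm Sh}=D+2M\ln(D_sD_o/R^2)+16M/3 .
$$

Theorem 1 gives

$$
T_{\rm Sh}-T=2M\ln\frac d{4M}+\frac{10}3M+O\big(M\sqrt{M/d}\big). \tag{25}
$$

This quantifies, at large distances, the early on-axis arrival seen in the simulations. The error of the straight-line formula grows with distance, while that of $\min\phi$ tends to zero.

### 5.2 The term $\sqrt{Md}$ is necessary

Take a uniform ring of radius $R=2\sqrt{Md}$, lying in the lens plane and centred on the axis. The logarithm in (4) then involves $\max(|b|,R)$ in place of $|b-y_\perp|$, and $\phi$ is smallest at $b=0$.

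On the axis, $U=M/\sqrt{R^2+z^2}$. Using the axis as a trial path, with $n\le1+2U-2U^2+4U^3$, gives

$$
T\le\min\phi-\pi M\sqrt{M/d}+O(M^2/d).
$$

Here $\epsilon=3\sqrt{M/d}$. The bound (18) is thus attained up to its constant, even by a lens of zero thickness.

### 5.3 The term $R$ is necessary

Let $D_s=2D_o$. Place a point mass at $y_\perp=X\sqrt{Md}$ and $y_z=L$, where $X\ne0$ is fixed and $\sqrt{Md}\ll L\ll d$. Then $R\simeq L$. With $b=\xi\sqrt{Md}$,

$$
\phi=D+2M\ln(4D/M)+M\left(\tfrac12|\xi|^2-4\ln|\xi-X|\right).
$$

Both $\min\phi$ and $h_{\rm thin}$ depend on the position of the lens plane only through $|X|$. The minimum of the last bracket is

$$
f(|X|)=\min_{s\ge0}\left[\tfrac12s^2-4\ln(s+|X|)\right],
$$

and $f'<0$.

Move the lens plane so that it contains the mass. The exact problem is unchanged, while $|X|$ is multiplied by $1+L/6d+O(L^2/d^2)$. For the new plane, Theorem 1 gives an error $O(M\sqrt{M/d})$. The error for the original plane is therefore

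$$
T-\min\phi=\tfrac16|X|f'(|X|)\,\frac{ML}d+O\big(M\sqrt{M/d}+ML^2/d^2\big),
$$

which is of order $MR/d$.

The same argument applies to the waveform. Let $Q$ be a fixed smooth pulse in $t/M$, with $Q'>0$ just after $t=0$. Observe it at $t=D+2M\ln(4D/M)+O(M)$, so that $\sigma\lesssim M\Lambda$. For the new plane, the bound (20) is $O(\Lambda^{7/2}\sqrt{M/d})$.

The thin-lens signal is smooth in $X$, as is seen by translating $\xi$. It is not independent of $|X|$, because its starting time is not. Its derivative is therefore non-zero for some $X$ and some observation time. For $L\gg\Lambda^{7/2}\sqrt{Md}$, the normalized error for the original plane is then of order $R/d$. The first power of $\epsilon$ in Theorem 2 cannot be raised.

## 6 Conclusions

We have bounded the error of the thin-lens model for an arbitrary positive mass distribution. The leading wavefront arrives at $\min\phi$ to within $CM(R+\sqrt{Md})/d$, and this order is optimal. The waveform obeys (20), whose order in $\epsilon$ is optimal up to logarithms. Neither bound involves the density, the number of images or the distance to a caustic. For a compact lens of $10^5M_\odot$ near the line of sight at $d=1\,$Gpc, the scale $M\sqrt{M/d}$ of the timing error is about a nanosecond.

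These results settle, for distant observers, two questions raised by He (2021). First, the early arrival near the axis is predicted by the thin-lens model once the path is optimized, so arrival-time arguments based on $\min\phi$ apply on the axis too. Second, the diffraction integral over the whole plane describes the total field, including the incident wave.

The results have several limits. They concern the scalar equation (1), and do not include polarization transport, horizons or cosmological expansion. The constants are absolute, but we have not evaluated them. The condition $\epsilon\Lambda\le c_0$ excludes observers only a few Schwarzschild radii from the lens, where simulations remain necessary. Finally, (20) grows with the observing window and the source frequency, and we do not claim that these dependences are optimal. In particular, it is not a bound on the steady-state amplification factor at a fixed frequency.

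## Appendix A: Integrals over the causal region

We use the notation of Section 4.2, so that $\ell^2=\sigma a$, $\sigma d\le a^2$ and $\sigma\le\ell\le a\ll d$. It is enough to treat the source side.

If $\vartheta$ is the angle between $x-x_s$ and $y-x_s$, then $\rho_y\ge\ell+D_s\vartheta/2\pi$. Integration over directions from the source therefore gives

$$
\int\frac{d\Omega}{\rho_y^2}\lesssim\frac\Lambda{D_s^2},\qquad\int\frac{d\Omega}{\rho_y^4}\lesssim\frac1{\ell^2D_s^2}. \tag{A1}
$$

If $r_s\le D_s-\zeta$ with $\zeta\ge2a$, then $U=U_\ell$ and $\rho_y\ge\zeta/2$. Hence

$$
m_s\lesssim M\sigma/\zeta^2. \tag{A2}
$$

We also use the volume element in terms of the two distances and the azimuth,

$$
d^3x=\frac{r_sr_o}D\,dr_s\,dr_o\,d\varphi. \tag{A3}
$$

In $\mathcal C$, at fixed $r_s$, the variable $r_o$ ranges over an interval of length at most $\sigma$.

### A1 Proof of (22) and (24)

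By (A2) and (A3), the region $r_s<D_s-2a$ contributes to (22) at most a constant times

$$
\frac{M\sigma^2}{aD}\le\frac{M\sigma a}{D_sD_o}.
$$

In the rest of $\mathcal C\cap\{z<0\}$, we have $r_o\ge D_o$ and $D_s-2a\le r_s\le D_s+a$. By (A1), the term of $m_s$ containing $\rho_y$ has volume integral $O(M\sigma a\Lambda)$ there. By (7), $\int(U-U_\ell)\,d^3x\le2\pi M\ell^2=2\pi M\sigma a$. This proves (22).

On $\mathcal D$ we have $d^2b\lesssim D_s^2\,d\Omega$. The Cauchy–Schwarz inequality and (A1) give

$$
\int_{\mathcal D}\frac{d^2b}{\rho_y}\lesssim\sqrt{\sigma d\Lambda}\le a\Lambda .
$$

With (16), this proves (24).

### A2 Proof of (23)

On $\Sigma(t')$ we have $t'-\sigma\le r_s\le t'$. We need three bounds on $N_s$. In the first two, Minkowski's inequality reduces the estimate to a single point $y$.

(i) Since $d^3x/r_s^2=dr_s\,d\Omega$, equation (A1) shows that the term of $m_s$ containing $\rho_y$ contributes to $N_s(t')$ at most a constant times

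$$
\frac{M\sigma}{\sqrt a\,D_s}\min\left(1,\frac{D_s}{t'}\right)^2 .
$$

(ii) For the term $U-U_\ell$, consider the $L^2(\Sigma(t'))$ norm of $\mathbf 1_{|x-y|<\ell}/(|x-y|\,r_s)$. It is non-zero only on a time interval of length at most $3\ell$. Each point belongs to $\Sigma(t')$ for a time at most $\sigma$, so the time integral of the squared norm is $O(\sigma\ell/D_s^2)$. By the Cauchy–Schwarz inequality, this term contributes $O(M\sigma\sqrt a/D_s)$ to $\int N_s\,dt'$.

(iii) Let $t'=D_s-\zeta$ with $2a\le\zeta<D_s$. Then

$$
\int_{\Sigma(t')}\frac{d^3x}{r_s^2}\lesssim\frac{\sigma^2(D_o+\zeta)}{D\,t'}.
$$

For $t'\ge2\sigma$, this follows from (A3). For $t'<2\sigma$, it follows from the trivial bound $4\pi t'$, since then $D_o+\zeta\ge D/2$. Using $(D_o+\zeta)/D\le(d+\zeta)/D_s$ and (A2), we obtain

$$
N_s(D_s-\zeta)\lesssim\frac{M\sigma^2}{\zeta^2}\sqrt{\frac{d+\zeta}{D_s(D_s-\zeta)}}. \tag{A4}
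$$

Splitting at $\zeta=D_s/2$, the integral of (A4) over $2a\le\zeta<D_s$ is $O(M\sigma^2\sqrt d/aD_s)$. This is $O(M\sigma\sqrt a/D_s)$.

Together, (i)–(iii) and their mirror images give, for $\zeta\ge a$,

$$
\begin{aligned}
\int_0^{D_s+\zeta}N_s\,dt'&\lesssim\frac{M\sigma\min(\zeta,D_s)}{\sqrt a\,D_s},\\
\int_{t-D_o-\zeta}^{t}N_o\,dt'&\lesssim\frac{M\sigma\min(\zeta,D_o)}{\sqrt a\,D_o}.
\end{aligned}\tag{A5}
$$

We now cover the domain of $\mathcal I$ by three regions.

In the first, $t''\ge D_s-2a$ and $t'\le t-D_o+2a$. Since $t''<t'$ and $t-D_o=D_s+\sigma$, both times lie within $3a$ of $D_s$ and of $t-D_o$. By (A5), the contribution is $O(M^2\sigma^2a/D_sD_o)$.

In the second, $t''=D_s-\zeta$ with $\zeta\ge2a$. We use (A4) for $N_s$ and (A5) for the integral over $t'>t''$. For $\zeta\le D_s$ we have $\min(\zeta,D_o)\le\min(\zeta,2d)$, and hence

$$
\min(\zeta,D_o)\sqrt{d+\zeta}\lesssim\zeta\sqrt d .
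$$

The contribution is therefore at most a constant times

$$
\frac{M^2\sigma^3\sqrt d}{\sqrt a\,D_o}\int_{2a}^{D_s}\frac{d\zeta}{\zeta\sqrt{D_s(D_s-\zeta)}}\lesssim\frac{M^2\sigma^3\sqrt d\,\Lambda}{\sqrt a\,D_sD_o}\le\frac{M^2\sigma^2a\Lambda}{D_sD_o}.
$$

The third region, $t'\ge t-D_o+2a$, is the mirror image of the second. This proves (23). ∎
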